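\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\tp{\operatorname{tp}}
\def\Stab{\operatorname{Stab}}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}

\title[Idempotent Keisler measures in stable groups]{A short proof of the classification of idempotent Keisler measures in stable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chernikov and Gannon proved that a Keisler measure on a stable group is idempotent exactly when it is the unique invariant measure on its type-definable stabilizer. We give a short elementary proof. By a maximum principle, an idempotent measure that does not concentrate on its stabilizer has two translates separated by a definable set. This set then splits a measure one set of least $2$-rank into two parts of the same rank, which is impossible. The proof does not use forking, generic types, a group chunk theorem or semigroup theory.
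\end{abstract}

\maketitle

\section{Introduction}

On a compact group, the regular Borel probability measures satisfying $\mu*\mu=\mu$ are the Haar measures of the closed subgroups \cite{KI,Wendel}. Chernikov and Gannon \cite{CG} studied convolution of \emph{Keisler measures}, which are defined only on the definable subsets of a group, and found a counterpart of this theorem. In a stable group, a global Keisler measure is idempotent if and only if it is the unique right-invariant, and the unique left-invariant, measure on its type-definable stabilizer \cite[Theorem 5.8]{CG}. The purpose of this paper is to give a simpler proof of their classification.

The difficulty is to show that an idempotent measure concentrates on its stabilizer. In \cite{CG} the support of the measure is first shown to be a compact semigroup of types without proper closed two-sided ideals. Newelski's group chunk theorem \cite{New} identifies it with the set of generic types of a subgroup of a larger monster model. Ellis' structure theorem and the uniqueness of Haar measure are then used to identify the measure.

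Several other approaches have appeared since. Chernikov, Gannon and Krupi\'nski \cite[Section 3]{CGK} use stratified ranks in the Keisler randomization to reduce the stable case to a transitivity property of the support. Versions for automorphism groups are studied in \cite{GHK}, by a generalization of stable group theory, and in \cite{HR}, under hypotheses that include left-simplicity of the support. Recently the classification was extended to generically stable measures in NIP theories by Chernikov \cite{Che}, and in NSOP$_1$ theories by Hoffmann \cite{Hof2}. Both proofs use the identity $\mu*\delta_b*\mu=\mu$ for $b$ realizing a type in the support, which comes from a law of large numbers for Morley powers \cite[Lemma 3.1]{Hof1}. Both then establish invariance under inversion by means of a preservation theorem for randomizations. Those theorems are more general than the one considered here, but we will see that the stable case needs none of this machinery.

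In Section \ref{sec: prelim} we fix notation and recall that measures in stable theories are finitely approximated. In Section \ref{sec: supports} we work in an arbitrary theory. We show that a definable idempotent measure either concentrates on its right stabilizer, or has two translates by realizations of its support that are separated by a definable set (Proposition \ref{prop: dichotomy}). In Section \ref{sec: stable} we exclude the second possibility using Shelah's $2$-rank (Proposition \ref{prop: concentration}) and deduce the classification (Theorem \ref{thm: main}). Only two results of stability theory are quoted, Facts \ref{fac: approx} and \ref{fac: rank}, and neither involves groups.

The individual devices have precedents. Examining the maximum of $g\mapsto\mu(Xg^{-1})$ is a classical idea, which \cite[Proposition 4.6]{CG} adapts from Glicksberg \cite{Gli1,Gli2}. Translation-invariant local ranks are standard in stable group theory \cite{Poi}, and are applied to idempotents in \cite{CG,CGK}. Choosing a formula of least $2$-rank is the first step in Shelah's proof of definability of types \cite[Chapter II]{She}. The new step is to play a maximum against a minimum, and to compare the resulting pair of translates on a set of least rank among the \emph{definable sets of measure one}. As a result we never multiply types, and we do not have to construct a group from the support.

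\section{Preliminaries on Keisler measures}\label{sec: prelim}

\subsection{Measures and definable functions}
Throughout, $T$ is a complete $\cL$-theory expanding a group, $\cG$ is a monster model of $T$, and $M$ denotes a small elementary submodel. Definable sets may use parameters from $\cG$, and a type-definable set is the intersection of a small family of definable sets. A \emph{measure} is a finitely additive probability measure on the definable subsets of $\cG$.

A measure $\nu$ \emph{concentrates} on a type-definable set $P$ if $\nu(X)=1$ for every definable $X\supseteq P$. By compactness, it suffices to check this on any small family of definable sets with intersection $P$. In particular, two type-definable sets on which $\nu$ concentrates must meet.

A function $f\colon\cG^n\to\mathbb{R}$ is \emph{definable over $M$} if $f(a)=F(\tp(a/M))$ for some continuous function $F$ on the type space $S_n(M)$. Equivalently, $f$ is a uniform limit of linear combinations of characteristic functions of $M$-definable sets. Its level sets $\{f=r\}$ are type-definable over $M$, and it attains a maximum and a minimum on every non-empty type-definable set. For $n=1$, we write $\int f\,d\nu$ for the integral of $F$ against the regular Borel measure that $\nu$ induces on $S_1(M)$. This does not depend on $M$.

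\begin{lemma}\label{lem: ae}
Assume that $\nu$ concentrates on $P$, that $f$ is a definable function, and that $\int f\,d\nu=r$. If $f\leq r$ on $P$, or if $f\geq r$ on $P$, then $\nu$ concentrates on $\{f=r\}$.
\end{lemma}
\begin{proof}
Take $M$ over which $f$ and $P$ are defined. By regularity, the closed subset of $S_1(M)$ given by $P$ has measure $1$. So $F-r$ has constant sign almost everywhere and integral $0$, and hence vanishes almost everywhere.
\end{proof}

\subsection{Definable convolution and stabilizers}
Given a measure $\mu$ and $g\in\cG$, define the measures $\mu\cdot g$, $g\cdot\mu$ and $\mu^{-1}$ by
\[
(\mu\cdot g)(X)=\mu(Xg^{-1}),\qquad (g\cdot\mu)(X)=\mu(g^{-1}X),\qquad \mu^{-1}(X)=\mu(X^{-1}).
\]

\begin{definition}\label{def: conv}
\begin{enumerate}
\item A measure $\mu$ is \emph{definable over $M$} if for every $\cL$-formula $\varphi(x;y)$ the function $d\mapsto\mu(\varphi(x;d))$ is definable over $M$.
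\item If $\mu$ is definable over $M$ and $X$ is definable over a small model $N\supseteq M$, then $g\mapsto\mu(Xg^{-1})$ is definable over $N$. The \emph{convolution} of $\mu$ with a measure $\nu$ is given by
\[
(\mu*\nu)(X)=\int\mu(Xg^{-1})\,d\nu(g),
\]
and $\mu$ is \emph{idempotent} if $\mu*\mu=\mu$.
\item Let $H\leq\cG$ be type-definable. A \emph{right-invariant measure on $H$} is a measure $\nu$ that concentrates on $H$ and satisfies $\nu\cdot h=\nu$ for all $h\in H$. Left-invariant measures on $H$ are defined symmetrically.
\item The left and right \emph{stabilizers} of $\mu$ are the subgroups
\[
\Stab(\mu)=\{g\in\cG: g\cdot\mu=\mu\},\qquad \Stab_r(\mu)=\{g\in\cG:\mu\cdot g=\mu\}.
\]
\end{enumerate}
\end{definition}

For definable measures, these conventions agree with those of \cite{CG}. The next lemma corresponds to \cite[Proposition 5.3]{CG}.

\begin{lemma}\label{lem: stab}
If $\mu$ is definable over $M$, then both of its stabilizers are type-definable over $M$.
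\end{lemma}
\begin{proof}
For each $\cL$-formula $\varphi(x;y)$, the pairs $(g,d)$ with $\mu(\varphi(x\cdot g;d))=\mu(\varphi(x;d))$ form a level set of a function definable over $M$. Let $\pi_\varphi(u,y)$ be a partial type over $M$ defining this set. Then $\Stab_r(\mu)$ is defined by the formulas $\forall y\,\theta(u,y)$, for all $\varphi$ and all $\theta\in\pi_\varphi$. The left stabilizer is treated symmetrically.
\end{proof}

\subsection{Measures in stable theories}
The following basic fact goes back to Keisler \cite{Kei}; a direct proof is in \cite[Lemma 4.3]{CS}.

\begin{fact}\label{fac: approx}
Let $\mu$ be a global Keisler measure in a stable theory, $\varphi(x;y)$ a formula and $\varepsilon>0$. Then there are $a_1,\ldots,a_n$, not necessarily distinct, such that for every $d$,
\[
\Bigl|\mu(\varphi(x;d))-\tfrac1n\,|\{i : {}\models\varphi(a_i;d)\}|\Bigr|<\varepsilon .
\]
\end{fact}

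We use it only through two well-known consequences.

\begin{corollary}\label{cor: basic}
Let $T$ be stable, and let $\mu,\nu$ be measures.
\begin{enumerate}
\item The measure $\mu$ is definable over some small model, and hence over every larger one.
\item For every definable $X$, we have $\int\mu(Xh^{-1})\,d\nu(h)=\int\nu(g^{-1}X)\,d\mu(g)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Take a model containing elements as in Fact \ref{fac: approx} for every $\cL$-formula and every rational $\varepsilon>0$.

(2) Let $a_1,\ldots,a_n$ approximate $\mu$ within $\varepsilon$ on the right translates of $X$, and let $b_1,\ldots,b_m$ approximate $\nu$ within $\varepsilon$ on the left translates of $X$. Both integrals are then within $2\varepsilon$ of $\frac1{nm}|\{(i,j):a_ib_j\in X\}|$.
\end{proof}

\section{Translates of idempotent measures}\label{sec: supports}

In this section $T$ is arbitrary. The set $P$ below consists of the realizations of the types in the support of $\mu|_M$. Part (1) is a routine computation, versions of which occur in the proofs of \cite[Proposition 4.3]{CG} and \cite[Lemma 3.1]{Hof1}.

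\begin{proposition}\label{prop: dichotomy}
Let $\mu$ be idempotent and definable over $M$, and let $P$ be the intersection of all $M$-definable sets of $\mu$-measure $1$.
\begin{enumerate}
\item For every $b\in P$, the measure $\mu\cdot b$ concentrates on $P$.
\item If $\mu$ does not concentrate on $\Stab_r(\mu)$, then there are $b,c\in P$ and a definable set $Y$ with $(\mu\cdot b)(Y)=1$ and $(\mu\cdot c)(Y)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a definable set $X$, put $f_X(g):=(\mu\cdot g)(X)$. Idempotence says that $\mu(X)=\int f_X\,d\mu$ for all $X$. Applying it to $Xb^{-1}$, we get for every $b\in\cG$
\begin{equation}\label{eq: mean}
f_X(b)=\int\mu(Xb^{-1}g^{-1})\,d\mu(g)=\int f_X(gb)\,d\mu(g)=\int f_X\,d(\mu\cdot b).
\tag{$\dagger$}
\end{equation}

(1) Let $Z$ be $M$-definable with $\mu(Z)=1$. Then $f_Z\leq1$ and $\int f_Z\,d\mu=1$, so $\mu$ concentrates on $\{f_Z=1\}$ by Lemma \ref{lem: ae}. This set is type-definable over $M$, so it contains $P$. That is, $(\mu\cdot b)(Z)=1$ for all $b\in P$.

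(2) As $\mu$ concentrates on $P$, the assumption gives $a\in P$ with $\mu\cdot a\neq\mu$. Choose $X$ with $f_X(a)\neq\mu(X)=\int f_X\,d\mu$. Then $f_X$ is not constant on $P$. Let its maximum and its minimum on $P$ be attained at $b$ and at $c$, respectively. By (1), \eqref{eq: mean} and Lemma \ref{lem: ae}, the measure $\mu\cdot b$ concentrates on $\{f_X=f_X(b)\}$, and $\mu\cdot c$ concentrates on $\{f_X=f_X(c)\}$. These two type-definable sets are disjoint. By compactness, some definable set $Y$ contains the first and misses the second.
\end{proof}

\begin{example}
The situation in (2) does occur in unstable theories. In a non-trivial divisible ordered abelian group, let $\mu$ be the $\{0,1\}$-valued measure given by the global type of a positive infinitesimal. It is definable and idempotent, and its stabilizer is $\{0\}$. For any $b<c$, the formula $x<c$ separates its translates by $b$ and by $c$.
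\end{example}

\section{Idempotent measures in stable groups}\label{sec: stable}

\subsection{Measure one sets of least rank}
Recall Shelah's $2$-rank $R_\psi$ associated with a formula $\psi(x;z)$. For a definable set $Z$:
\begin{itemize}
\item $R_\psi(Z)\geq0$ if $Z\neq\emptyset$;
\item $R_\psi(Z)\geq n+1$ if there is a set $Y$ defined by an instance of $\psi$ such that $R_\psi(Z\cap Y)\geq n$ and $R_\psi(Z\setminus Y)\geq n$.
\end{itemize}

\begin{fact}\cite[Theorem II.2.2]{She}\label{fac: rank}
In a stable theory, $R_\psi(Z)$ is finite for every formula $\psi$ and every non-empty definable set $Z$.
\end{fact}

Given an $\cL$-formula $\varphi(x;y)$, let $\varphi'(x;u,y):=\varphi(x\cdot u;y)$. Right translation by any $g\in\cG$ permutes the sets defined by instances of $\varphi'$. By induction on $n$ in the definition above, it follows that $R_{\varphi'}(Zg)=R_{\varphi'}(Z)$.

\begin{proposition}\label{prop: concentration}
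If $T$ is stable and $\mu$ is idempotent, then $\mu$ concentrates on $\Stab_r(\mu)$.
\end{proposition}
\begin{proof}
For each $\cL$-formula $\varphi(x;y)$, choose $Z_\varphi$ of least $R_{\varphi'}$-rank among all definable sets of $\mu$-measure $1$. Let $M$ be a small model over which $\mu$ and all the sets $Z_\varphi$ are definable.

Suppose the conclusion fails, and take $b,c,Y$ as in Proposition \ref{prop: dichotomy}(2). The set $Y$ is defined by an instance of some $\cL$-formula $\varphi$, and hence by an instance of $\varphi'$. Put $Z:=Z_\varphi$ and $n:=R_{\varphi'}(Z)$. By Proposition \ref{prop: dichotomy}(1), $Z$ has measure $1$ for both $\mu\cdot b$ and $\mu\cdot c$. Therefore
\[
\mu\bigl((Z\cap Y)b^{-1}\bigr)=1\qquad\text{and}\qquad\mu\bigl((Z\setminus Y)c^{-1}\bigr)=1 .
\]
By the minimality of $n$ and translation invariance of the rank, both $Z\cap Y$ and $Z\setminus Y$ have $R_{\varphi'}$-rank at least $n$. So $R_{\varphi'}(Z)\geq n+1$, a contradiction.
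\end{proof}

\subsection{The classification}
What remains is the usual argument for the uniqueness of Haar measure by changing the order of integration. For Keisler measures, compare \cite[Proposition 3.33]{CGK}.

\begin{theorem}[Chernikov and Gannon]\label{thm: main}
Let $T$ be stable and let $\mu$ be a global Keisler measure on $\cG$. Then $\Stab(\mu)$ is type-definable, and the following are equivalent:
\begin{enumerate}
\item $\mu*\mu=\mu$;
\item $\mu$ is both the unique right-invariant measure on $\Stab(\mu)$ and the unique left-invariant measure on $\Stab(\mu)$.
\end{enumerate}
When they hold, $\Stab(\mu)=\Stab_r(\mu)$ and $\mu=\mu^{-1}$.
\end{theorem}
\begin{proof}
Both stabilizers are type-definable by Corollary \ref{cor: basic}(1) and Lemma \ref{lem: stab}.

Assume (2), and let $X$ be definable. The function $g\mapsto\mu(Xg^{-1})$ has the constant value $\mu(X)$ on $\Stab(\mu)$, where $\mu$ concentrates. Hence $(\mu*\mu)(X)=\mu(X)$.

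Assume (1), and let $H:=\Stab_r(\mu)$. By Proposition \ref{prop: concentration}, $\mu$ is a right-invariant measure on $H$, and so $\mu^{-1}$ is a left-invariant measure on $H$. Let $\lambda$ be any right-invariant measure on $H$, and $\nu$ any left-invariant one. By Corollary \ref{cor: basic}(2), for every definable $X$,
\[
\lambda(X)=\int\lambda(Xh^{-1})\,d\nu(h)=\int\nu(g^{-1}X)\,d\lambda(g)=\nu(X).
\]
Thus every right-invariant measure on $H$ equals every left-invariant one. It follows that $\mu=\mu^{-1}$, and that $\mu$ is the only measure of either kind.

In particular $H\subseteq\Stab(\mu)$. Conversely, if $g\cdot\mu=\mu$, then $\mu$ concentrates on both $H$ and $gH$. These cosets then meet, so $g\in H$. Hence $H=\Stab(\mu)$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop: concentration} uses stability only to know that $\mu$ is definable and that the least ranks are finite. So in any theory, a definable idempotent measure concentrates on its right stabilizer provided that, for each $\varphi$, some definable set of measure $1$ has finite $R_{\varphi'}$-rank.
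\end{remark}

\end{document}
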